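\documentclass[prl,nofootinbib,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\usepackage[utf8]{inputenc}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\E}{\mathcal{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\vp}{\varphi}

\begin{document}

\title{Inhomogeneous exact solutions beyond General Relativity in $f(T,B)$ gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The inhomogeneous dust solution known in $f(T,B)$ gravity is the spatially flat Lema\^\i tre-Tolman-Bondi (LTB) model of General Relativity (GR), for special power-law Lagrangians. We show that every smooth $f(T,B)$ theory with $f_T\neq0$, other than $f(R)$ gravity, has non-static inhomogeneous dust solutions whose metric is not a dust metric of GR. When the Hessian of $f$ is degenerate, as for $f(T)$, $-T+g(B)$ and the scale-free models, we find the general plane-symmetric dust solution for a boosted tetrad by quadratures. For these models we also find exact deformations without Killing vectors of the flat Friedmann dust solutions, and real tetrads for LTB models with arbitrary curvature profile and a cosmological constant. When the Hessian is nondegenerate, the solutions follow from three first-order ordinary differential equations, which we solve in closed form for a wide range of models $B^nT^m$.
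\end{abstract}

\maketitle

\textit{Introduction}.- The unknown nature of the dark sector and the disagreement between measurements of $H_0$ have led to many alternatives to General Relativity (GR) \cite{tension}. These are usually tested on a Friedmann-Lema\^\i tre-Robertson-Walker (FLRW) background and its linear perturbations. Exact inhomogeneous solutions show how a theory behaves once the density contrast is large.

Teleparallel Gravity (TG) describes gravitation by the torsion of a tetrad \cite{review}. Its $f(T,B)$ extension, where $T$ is the torsion scalar and $B$ the boundary term, contains both $f(T)$ and $f(R)$ gravity \cite{BBW}. Its homogeneous solutions have been studied with spatial curvature and with anisotropy \cite{PL,LP}.

GR has large families of inhomogeneous dust solutions: the Lema\^\i tre-Tolman-Bondi (LTB) models, their plane-symmetric analogues and the Szekeres models \cite{PK,ELS,Szekeres}. Much less is known in TG. LTB metrics were examined in $f(T)$ gravity in \cite{Rodrigues}, and black holes with planar horizons in \cite{Awad}. N\'ajera, Aguilar, Escamilla-Rivera and Sussman \cite{NAES} showed that the spatially flat LTB model of GR solves the theory $f=\F B^nT^m$ when $n+m=1$. They left open nonzero spatial curvature, a cosmological constant, and metrics different from those of GR. The extended version \cite{NARES} allows an added term $-T$, still with flat slices.\footnote{Ref.~\cite{NARES} also considers the evolution law $\dot Y^2=2M/Y^4$. The densities listed there for it make $\rho Y^2Y'$ time dependent, so they do not describe dust.}

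In this paper we address these three questions. We first extend the solution of \cite{NAES} to arbitrary curvature and a cosmological constant (Result 1). We then construct dust solutions whose metrics are not those of GR, for every theory with $f_T\ne0$ other than $f(R)$ gravity (Results 2 and 3). For a large class of theories we construct such solutions with no symmetry at all (Result 4). Two earlier ideas enter the derivation. One is to use a local Lorentz transformation to fix $T$, as was done to obtain constant $T$ in $f(T)$ gravity \cite{FF,TB}. The other is due to Izumi, Gu and Ong \cite{IGO}, who found that a position-dependent boost leaves a free function of time in homogeneous Bianchi I solutions of $f(T)$ gravity. All functions below are smooth, all tetrads are real, and the solutions are local.

\bigskip

\textit{Spherical and plane dust solutions: the GR approach}.- We use $c=G=1$ and signature $(-,+,+,+)$. Dust moves on geodesics, so with spherical or plane symmetry comoving coordinates give
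\begin{equation}\label{metric}
ds^2=-dt^2+X^2dr^2+Y^2d\Omega_\epsilon^2,\qquad \Theta_{\mu\nu}=\rho\,u_\mu u_\nu,\qquad u=\partial_t .
\end{equation}
Here $X,Y$ are positive functions of $(t,r)$, and $d\Omega^2_\epsilon$ is the unit sphere ($\epsilon=1$) or the plane with Cartesian coordinates $x^I$, $I=2,3$ ($\epsilon=0$). Dots and primes denote $\partial_t$ and $\partial_r$, and $s=X^{-1}\partial_r$. The dust is conserved when $\rho XY^2$ is independent of $t$, and we call it inhomogeneous when $\rho'\ne0$.

The symbols $\nabla$, $\Box$, $R$ and $G_{\mu\nu}$ always refer to the Levi-Civita connection. Let $D_a$ be the covariant derivative of the $(t,r)$ block of the metric. Then
\begin{equation}\label{curv}
G_{ab}=-\frac2Y D_aD_bY+g_{ab}\left[\frac{2D^2Y}{Y}+\frac{(DY)^2-\epsilon}{Y^2}\right],\qquad
R=\frac{2\ddot X}{X}-\frac{4D^2Y}{Y}-2\,\frac{(DY)^2-\epsilon}{Y^2}.
\end{equation}
For $Y'\neq0$ the Einstein equations give \cite{PK}
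\begin{equation}\label{LTB}
X=\frac{Y'}{\sqrt{\epsilon-k}},\qquad \dot Y^2=\frac{2M}{Y}-k+\frac{\Lambda}{3}Y^2,\qquad 8\pi\rho=\frac{2M'}{Y^2Y'}=R-4\Lambda .
\end{equation}
There are three free functions: $M(r)$, $k(r)$ and the bang time $t_B(r)$. The LTB models are the case $\epsilon=1$.

We call a metric a \textit{GR dust metric} if $G_{\mu\nu}=8\pi\tilde\rho\,\tilde u_\mu\tilde u_\nu-\Lambda g_{\mu\nu}$ for some density $\tilde\rho$, some 4-velocity $\tilde u$ and some constant $\Lambda$. Every spacelike eigenvector of $G^\mu{}_\nu$ then has the eigenvalue $-\Lambda$. This gives a test that a metric is new.

\bigskip

\textit{Teleparallel Gravity equations}.- We work in the Weitzenb\"ock gauge, with tetrad vectors $e_A$ and $e=\sqrt{-g}$. Define the contorsion and the torsion vector by
\begin{equation}\label{omega}
\nabla_\mu e_A^\nu=\omega_\mu{}^\nu{}_\lambda\, e_A^\lambda,\qquad
v_\lambda=-\omega_\mu{}^\mu{}_\lambda=-(\nabla\!\cdot e_A)\,e^A_\lambda ,
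\end{equation}
so that $\omega_{\mu\nu\lambda}=-\omega_{\mu\lambda\nu}$. The torsion scalar and the boundary term are
\begin{equation}\label{TB}
T=\omega_{\mu\nu\lambda}\omega^{\nu\mu\lambda}-v_\lambda v^\lambda,\qquad B=2\nabla_\mu v^\mu,\qquad R=-T+B .
\end{equation}
The action is $\int d^4x\,e\,[f(T,B)/16\pi+\mathcal L_{\rm m}]$, and $f=-T$ gives GR. As in the scalar representation of the theory \cite{Wright}, put
\begin{equation}\label{defs}
A=-f_T,\qquad \vp=f_B,\qquad C=f_T+f_B=\vp-A,\qquad V=Tf_T+Bf_B-f .
\end{equation}
These satisfy
\begin{equation}\label{dV}
f=AR+CB-V,\qquad dV=B\,d\vp-T\,dA=R\,d\vp+T\,dC .
\end{equation}
We assume $A\neq0$ throughout. If $C$ is constant, $f$ is a function of $R$ plus a boundary term, and the theory is $f(R)$ gravity.

By Eq.~(\ref{dV}) we may vary $e(AR+CB-V)$ at fixed $A,C,V$. Let $\delta e_A^\nu=\xi^\nu{}_\lambda e_A^\lambda$. Up to a boundary term, $\int eCB=2\int\partial_\nu(ee_A^\nu)\,e^{A\mu}\partial_\mu C$. One integration by parts and Eq.~(\ref{omega}) give
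\begin{equation}
\delta\!\int eCB=2\int e\,\xi^{\mu\nu}\left[(g_{\mu\nu}\Box-\nabla_\mu\nabla_\nu)C+\Sigma_{\mu\nu\lambda}\nabla^\lambda C\right],\qquad
\Sigma_{\mu\nu\lambda}=\omega_{\mu\nu\lambda}+g_{\mu\nu}v_\lambda-g_{\mu\lambda}v_\nu .
\end{equation}
Adding the usual variation of $e(AR-V)$, we obtain the field equations of \cite{BBW} in the form
\begin{equation}\label{field}
\E_{\mu\nu}\equiv A\,G_{\mu\nu}+(g_{\mu\nu}\Box-\nabla_\mu\nabla_\nu)\vp+\frac V2 g_{\mu\nu}+\Sigma_{\mu\nu\lambda}\nabla^\lambda C=8\pi\Theta_{\mu\nu}.
\end{equation}
An infinitesimal diffeomorphism $\zeta$ has $\xi_{\mu\nu}=\zeta^\lambda\omega_{\lambda\mu\nu}-\nabla_\nu\zeta_\mu$. Invariance of the action therefore gives the Bianchi identity (cf.\ \cite{GG})
\begin{equation}\label{bianchi}
\nabla^\mu\E_{\mu\nu}=0\quad\text{wherever $\E_{\mu\nu}$ is symmetric.}
\end{equation}

We call a model \textit{degenerate} if $f_{TT}f_{BB}=f_{TB}^2$ and $dC\ne0$ on its domain in the $(T,B)$ plane. Shrinking the domain if necessary, we take it convex, with $\vp$ a function of $C$. By Eq.~(\ref{dV}), $V$ is then a function of $C$ too, and the level set of $C$ lies on the straight line
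\begin{equation}\label{ruling}
T+\vp_C(C)\,R=V_C(C).
\end{equation}
This level set is open and closed in the part of the line inside the domain, so it is all of that part. Hence a tetrad with $(T,B)$ in the domain has $f_T+f_B$ equal to a prescribed function $C$ exactly when Eq.~(\ref{ruling}) holds.

Equations (\ref{field}) and (\ref{ruling}) are also the Euler-Lagrange equations of $\vp(C)R+CT-V(C)$, with $C$ an independent field. So Eq.~(\ref{bianchi}) holds whenever Eq.~(\ref{ruling}) does, whatever the value of $R$.

Nonlinear $f(T)$ models ($\vp=0$) and $-T+g(B)$ models ($A=1$) are degenerate. So are the scale-free models, in which $f$ is nonlinear and homogeneous of degree one ($V=0$), away from $R=0$. The Mixed Power Law Model $\F B^nT^m$ has Hessian determinant $nm(1-n-m)f^2/(TB)^2$. For $nm\ne0$ it can thus be degenerate only when $n+m=1$.

\bigskip

\textit{From flat to general LTB: the Teleparallel approach}.- Boost the comoving frame of Eq.~(\ref{metric}) with a rapidity $\psi(t,r)$:
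\begin{equation}
U=u\cosh\psi+s\sinh\psi,\qquad S=s\cosh\psi+u\sinh\psi .
\end{equation}
For $\epsilon=1$ we use the spherically symmetric tetrad of \cite{HJKP},
\begin{equation}\label{sphtet}
e_0=U,\qquad e_i=\hat x_iS+Y^{-1}\big(\cos\chi\,\hat\nabla\hat x_i+\sin\chi\,{*\hat\nabla}\hat x_i\big).
\end{equation}
Here $\hat x_i$ are the Cartesian components of a point of the unit sphere, $\hat\nabla$ is the gradient on that sphere, $*$ is a rotation by $\pi/2$, and $\chi=\chi(t,r)$. The tetrad of \cite{NAES} is $\psi=\chi=0$. For $\epsilon=0$ we use
\begin{equation}\label{pltet}
e_0=U,\qquad e_1=S,\qquad e_I=Y^{-1}\partial_I .
\end{equation}
Up to constant Lorentz transformations, this is the general tetrad that is invariant under translations of the planes and covariant under their rotations and reflections.

In the spherical case $\nabla\!\cdot e_i=\hat x_i(\nabla\!\cdot S-2\cos\chi/Y)$. In both cases Eq.~(\ref{omega}) gives
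\begin{equation}\label{vw}
v=w-\frac{2DY}{Y}+\frac{2\epsilon\cos\chi}{Y}S,\qquad
w=(D\!\cdot U)U-(D\!\cdot S)S=\frac{\dot X+\psi'}{X}\,u-\dot\psi\,s .
\end{equation}
Since $D\!\cdot w=\ddot X/X$, subtracting $R$ from $B=2Y^{-2}D\!\cdot(Y^2v)$ yields
\begin{equation}\label{Tgen}
T=\frac{4}{XY}\left[\dot Y(\dot X+\psi')-Y'\dot\psi\right]-2\,\frac{(DY)^2+\epsilon}{Y^2}+\frac{4\epsilon}{Y^2}D\!\cdot(Y\cos\chi\;S).
\end{equation}
If $\epsilon=0$ or $\chi=\pi/2$, the torsion scalar equals a prescribed function $\mathcal T(t,r)$ when
\begin{equation}\label{boost}
\dot Y\psi'-Y'\dot\psi=X\left[\frac{Y\mathcal T}{4}+\frac{(DY)^2+\epsilon}{2Y}\right]-\dot X\dot Y .
\end{equation}
The left side is the derivative of $\psi$ along the curves $Y=\text{const}$. Wherever $dY\neq0$, one quadrature therefore gives $\psi$, up to an additive function of $Y$.

The choice $\chi=\pi/2$ is singular at a center, so there we proceed differently. At a smooth center $r=0$, $Y$ extends as an odd function of $r$, and $X$ and $\mathcal T$ as even ones. Take $\psi=\lambda r$ with $\lambda$ constant. Equation (\ref{Tgen}) with $T=\mathcal T$ is then a linear ordinary differential equation for $Y\cos\chi$ along the integral curves of $S$, which cross $r=0$ transversally. The solution that vanishes at $r=0$ is smooth and odd. Expanding Eq.~(\ref{Tgen}) to second order in the proper radius $l$ gives
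\begin{equation}
\cos\chi=1-\tfrac12\chi_1^2\,l^2+O(l^4),\qquad
\chi_1^2=\left[\Big(\frac{\dot X+\lambda}{X}\Big)^2-\frac{\mathcal T}{6}\right]_{r=0}.
\end{equation}
On any compact time interval, $\chi_1^2>0$ for large $\lambda$. Then $\chi$ is real, smooth and odd near $r=0$. The boost vector $\psi\hat x_i$ and the rotation vector $\chi\hat x_i$ are smooth there, so the tetrad is regular at the center.

Now fix a value of $C$ in a degenerate model, take the metric (\ref{LTB}) with $\epsilon=1$, and prescribe $\mathcal T=V_C-\vp_CR$. By Eq.~(\ref{ruling}), $A$, $\vp$ and $V$ are constant on this tetrad. Equation (\ref{field}) reduces to $AG_{\mu\nu}+\frac12Vg_{\mu\nu}=8\pi\Theta_{\mu\nu}$, and we have the following.

\medskip
\noindent\textbf{Result 1.} \textit{Fix a degenerate model and a value of $C$. Every LTB metric with $\Lambda=V/2A$ and arbitrary $M(r)$, $k(r)$, $t_B(r)$ is a solution with $8\pi\rho=2AM'/(Y^2Y')$, wherever $(T,B)$ lies in the domain of $f$. A real tetrad of the form (\ref{sphtet}) is given by Eq.~(\ref{boost}) away from the center. Near any compact segment of a smooth center there is one that is regular at the center.}
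\medskip

For $f=\F B^nT^{1-n}-2\Lambda_0$ the lines (\ref{ruling}) are the rays $B=zT$, with $A=(n-1)\F z^n$ and $\Lambda=\Lambda_0/A$. When $k=\Lambda=\psi=\chi=0$, Eq.~(\ref{Tgen}) gives $T=2R$. This is the ray $z=3/2$, and it is the solution of \cite{NAES}. Conversely, if $f_T$ and $f_B$ are constant on a solution with non-constant $R$, then $(T,B)$ traces a curve on which the Hessian is singular. This explains the condition $n+m=1$. It also shows that other models need non-constant $f_T$ or $f_B$, which we consider next.

\bigskip

\textit{From spheres to planes: the general solution}.- Take $\epsilon=0$ and the tetrad (\ref{pltet}). By symmetry $\E_{aI}=\E_{Ia}=0$ and $\E_{IJ}=\E_\perp g_{IJ}$. In two dimensions the contorsion is fixed by its trace, $\omega_{abc}=g_{ac}w_b-g_{ab}w_c$. Hence $w$, and with it $\psi$, cancels from $\Sigma_{abc}$:
\begin{equation}
\Sigma_{abc}D^cC=\frac2Y\left(D_aC\,D_bY-g_{ab}\,DC\!\cdot DY\right).
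\end{equation}
The antisymmetric part of Eq.~(\ref{field}) is $dC\wedge dY=0$. So $C=C(Y)$ wherever $dY\ne0$. In a degenerate model $A$, $\vp$ and $V$ are then functions of $Y$ as well.

For the moment let $A$, $\vp$, $V$ be any functions of $Y$, with $C=\vp-A$. Equations (\ref{curv}) and (\ref{field}) give
\begin{gather}
\E_{ab}=P\,(g_{ab}D^2Y-D_aD_bY)+Q\left[g_{ab}(DY)^2-D_aYD_bY\right]+g_{ab}\left[J(DY)^2+\frac V2\right],\label{Eab}\\
P=\vp_Y+\frac{2A}{Y},\qquad Q=\vp_{YY}-\frac{2C_Y}{Y},\qquad J=\frac{A}{Y^2}+\frac{2\vp_Y}{Y}.\nonumber
\end{gather}
This has the form met in two-dimensional dilaton gravity \cite{GKV}, and it has a conserved mass function. Assume $P\dot Y\neq0$ and define
\begin{equation}\label{phq}
p=\exp\left(-2\int\frac JP\,dY\right),\qquad h=\frac{2}{PY^2p},\qquad q=\int\frac{VY^2}{2h}\,dY,\qquad y=\int\frac{dY}{h}.
\end{equation}
Direct differentiation shows $(PY^2)_Y=Y^2(Q+2J)$, so $h_Y/h=-Q/P$. With $F=-(Dy)^2=\dot y^2-(y'/X)^2$, Eq.~(\ref{Eab}) becomes
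\begin{equation}
\E_{ab}=Ph\,(g_{ab}D^2y-D_aD_by)+g_{ab}\left(\frac V2-Jh^2F\right).
\end{equation}
The equations $\E_{us}=0$, $\E_{ss}=0$ and $\E_{uu}+\E_{ss}=8\pi\rho$ read
\begin{equation}\label{three}
\partial_t\Big(\frac{y'}{X}\Big)=0,\qquad Ph\,\ddot y=\frac V2-Jh^2F,\qquad
8\pi\rho=-Ph\left[\ddot y+\frac1X\Big(\frac{y'}{X}\Big)'-\frac{\dot X}{X}\dot y\right].
\end{equation}
The first gives $y'=E(r)X$. Then $\dot F=2\dot y\ddot y$, and the second is equivalent to $\partial_t(F/p)=\dot q$. Thus $F=p\,[2M(r)+q]$. Two cases arise:
\begin{enumerate}[label=(\alph*)]
\item $E\neq0$. The bracket in Eq.~(\ref{three}) equals $\ddot y-F'/(2y')$, and $F'=2\ddot y\,y'+2pM'$. Therefore
\begin{equation}\label{sola}
X=\frac{Y'}{hE},\qquad \dot Y^2=h^2\left[E^2+p\,(2M+q)\right],\qquad 8\pi\rho=\frac{2hM'}{Y^2Y'} .
\end{equation}
The middle equation gives $t-t_B(r)$ as an integral over $Y$.
\item $E\equiv0$. Now $Y=Y(t)$, $M$ is constant, and the last of Eqs.~(\ref{three}) is $8\pi\rho X=Ph\dot y^2\,\partial_t(X/\dot y)$. With conserved dust,
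\begin{equation}\label{solb}
X=\dot y\left[\beta(r)+\mu(r)\int\frac{p\,dt}{2\dot y^2}\right],\qquad \dot Y^2=h^2p\,(2M+q),\qquad 8\pi\rho=\frac{\mu(r)}{XY^2}.
\end{equation}
\end{enumerate}
In both cases $\rho XY^2$ is independent of $t$.

Only the transverse equation $\E_\perp=0$ remains. Suppose that the scalars $T,B$ of the tetrad reproduce the assumed $A,\vp,V$ through Eq.~(\ref{defs}). Since $\E_{\mu\nu}$ is symmetric and the dust is conserved, Eq.~(\ref{bianchi}) gives
\begin{equation}\label{perp}
0=\nabla^\mu(\E_{\mu a}-8\pi\Theta_{\mu a})=-\frac{2D_aY}{Y}\,\E_\perp ,
\end{equation}
so $\E_\perp=0$. In a degenerate model this supposition is just Eq.~(\ref{ruling}). It can always be met by choosing $\psi$, which does not appear in $\E_{ab}$. Each step above is both necessary and sufficient, so we have the following.

\medskip
\noindent\textbf{Result 2.} \textit{In a degenerate model, consider dust solutions with the tetrad (\ref{pltet}) in a region where $P\dot Y\neq0$ and either $Y'\ne0$ or $Y'\equiv0$. Locally they are exactly the following. The function $C(Y)$ is arbitrary. The metric and density are given by Eq.~(\ref{sola}), with arbitrary $M(r)$, $E(r)$, $t_B(r)$, or by Eq.~(\ref{solb}), with arbitrary $\beta(r)$, $\mu(r)$. The boost is given by Eq.~(\ref{boost}) with $\mathcal T=V_C-\vp_CR$. The solution holds wherever $(T,B)$ lies in the domain of $f$.}
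\medskip

A constant $C$ returns the plane solutions of GR. In $f(T)$ gravity we find $p=1/Y$ and $h=1/A$. For any function $T(Y)$, Eq.~(\ref{sola}) then reads
\begin{equation}
X=\frac{AY'}{E},\qquad A^2\dot Y^2=E^2+\frac{2M}{Y}+\frac{1}{2Y}\int AVY^2dY,\qquad 8\pi\rho=\frac{2M'}{AY^2Y'} .
\end{equation}
For the model $\F B^nT^{1-n}$ of \cite{NAES} the free function is $z(Y)=B/T$. The choice $z=z_0Y^\eta$ gives $Y\vp_Y=\eta nA/z$, and the integrals (\ref{phq}) are elementary:
\begin{equation}
p=\frac1Y\Big(1+\frac{\eta n}{2z}\Big)^{3/\eta},\qquad h=\frac1A\Big(1+\frac{\eta n}{2z}\Big)^{-1-3/\eta},\qquad q=0 .
\end{equation}

\bigskip

\textit{From degenerate to arbitrary models}.- Suppose now that the Hessian determinant is nonzero at some point. Near that point $(A,\vp)$ are coordinates on the $(T,B)$ plane. We take case (b), with $T$ and $B$ functions of $t$, and write $H=\dot Y/Y$. The equations $\E_{ss}=0$ and $\E_{uu}=8\pi\rho$ are
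\begin{equation}\label{caseb}
A(2\dot H+3H^2)+2H\dot A+\ddot\vp=\frac V2,\qquad
8\pi\rho=AH^2+2H\dot\vp+(2AH+\dot\vp)\frac{\dot X}{X}-\frac V2 .
\end{equation}
The difficulty is that $R=B-T$ must be homogeneous although $X$ is not. To achieve this we impose $\dot\vp=AH$. With $Z=A\dot Y$, Eqs.~(\ref{caseb}) become $\dot Z=VY/6$ and $8\pi\rho XY^2=3Z^2\,\partial_t(XY/Z)$. Hence
\begin{equation}\label{solc}
X=\frac ZY\left[\beta(r)+\mu(r)\int\frac{dt}{3Z^2}\right],\qquad 8\pi\rho=\frac{\mu(r)}{XY^2}.
\end{equation}
For all $\beta$ and $\mu$ we have $\partial_t^2(XY)=XY\ddot Z/Z$. So Eq.~(\ref{curv}) gives $R=2\ddot Z/Z+2\dot H+4H^2$, which depends on $t$ only. Substituting $\dot Z=VY/6$, its consequence $\dot H=V/6A-H^2-H\dot A/A$, and $\dot V=BAH-T\dot A$, we find
\begin{equation}
3AHR=AH(B+6H^2)+2HV-(T+6H^2)\dot A .
\end{equation}
The requirement $R=B-T$ thus completes the system
\begin{equation}\label{ode}
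\dot\vp=AH,\qquad \partial_t(AH)=\frac V6-AH^2,\qquad (T+6H^2)\dot A=H\left[A(3T-2B+6H^2)+2V\right].
\end{equation}
This is a regular first-order system for $(A,\vp,H)$ wherever $A(T+6H^2)\neq0$. Take a solution with $H\ne0$ and choose $\psi$ from Eq.~(\ref{boost}) with $\mathcal T=T(t)$. The tetrad then has torsion scalar $T(t)$ and boundary term $R+T=B(t)$. By Eq.~(\ref{perp}) it solves all the field equations.

The solution is non-static, since the scalar $\vp$ has a nonzero timelike gradient. Choose $\mu>0$ and $(\beta/\mu)'\neq0$. Then $\rho$ is positive, and both $\rho$ and $\dot X/X$ depend on $r$. If the metric were a GR dust metric, its three spatial eigenvalues would be $-\Lambda$, and $G_{uu}=R-3\Lambda$ would depend on $t$ only. But $G_{uu}=H^2+2H\dot X/X$ depends on $r$, so the metric is not a GR dust metric.

To reach the same conclusion in a degenerate model, we must check that Result 2 gives a solution inside the domain of $f$, however small that domain is. Fix a point $(T_*,B_*)$ of the domain. We may assume either that $\vp_C\ne0$ there or that $\vp$ is constant nearby. In case (b), Eqs.~(\ref{vw}) and (\ref{Tgen}) give $v\cdot\nabla C=\dot C(T+6H^2)/4H$. The trace of Eq.~(\ref{field}) and the first of Eqs.~(\ref{caseb}) become
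\begin{equation}\label{trace}
AR=8\pi\rho+2V-3\ddot\vp-3\Big(\frac{\dot X}{X}+2H\Big)\dot\vp+\frac{T+6H^2}{2H}\,\dot C,\qquad
A\,G_{ss}=2H\dot A+\ddot\vp-\frac V2 .
\end{equation}
At one event choose $C=C(T_*,B_*)$, $\rho>0$, $\rho'\neq0$, and $H\neq0$ with $T_*+6H^2\ne0$. The derivatives of $C(Y)$ there are still free.

If $\vp_C\neq0$, set $C_Y=0$. Use $C_{YY}$ to make $R=B_*-T_*$, and $C_{YYY}$ to make $\dot G_{ss}\ne0$. If $\vp$ is constant, then $T=V_C=T_*$, and we use $C_Y$ and $C_{YY}$ for the same two purposes. In both cases $P=2A/Y\ne0$ at the event, and Eq.~(\ref{ruling}) gives $(T,B)=(T_*,B_*)$. The solution therefore stays in the domain nearby. The eigenvalue $G_{ss}$ has a nonzero timelike gradient, so the metric is neither static nor a GR dust metric.

If the Hessian determinant vanishes identically and $C$ is not constant, the model is degenerate near some point. The two arguments thus cover all cases.

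\medskip
\noindent\textbf{Result 3.} \textit{Let $f$ be smooth on a connected open set, with $f_T\neq0$ and $f_T+f_B$ not constant. Then the theory has non-static inhomogeneous dust solutions, with positive density and a real tetrad, whose metric is not a GR dust metric for any value of $\Lambda$.}
\medskip

For $f=\F|B|^n|T|^m$ with $nm\neq0$ and $N=n+m\neq1$, the system (\ref{ode}) has power-law solutions. Here $A=-mf/T$, $\vp=nf/B$ and $V=(N-1)f$. Put $Y=t^\alpha$ and $T,B\propto t^{-2}$. Then $A=A_0t^\sigma$ with $\sigma=2-2N$, and $Z\propto t^\zeta$ with $\zeta=\alpha+\sigma-1$. The first two of Eqs.~(\ref{ode}) fix $T$ and $B$, and the third is an equation of degree at most two for $\alpha$:
\begin{equation}
T=\frac{12m\alpha\zeta}{\sigma t^2},\qquad B=-\frac{12n\zeta}{t^2},\qquad
\mathcal Q(\alpha)\equiv\zeta(\zeta-1)+\alpha(2\alpha-1)+6\zeta\Big(n+\frac{m\alpha}{\sigma}\Big)=0 .
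\end{equation}
Every real root with $\alpha\zeta\ne0$ gives a solution. After rescaling $\beta$ and $\mu$, it is
\begin{equation}
X=\beta(r)\,t^{1-2N}+\mu(r)\,t^{2N-2\alpha},\qquad 8\pi\rho=\frac{3\alpha(1-2\zeta)A_0\,\mu(r)}{XY^2},
\end{equation}
except that for $\zeta=1/2$ Eq.~(\ref{solc}) gives a logarithm. We have $\mathcal Q(\sigma)\mathcal Q(1-\sigma)=-4(2N-1)(4N-3)^2$ and $\mathcal Q(0)=2(1-2N)(2n-m)$. A suitable root therefore exists whenever $N>1/2$, $N\neq3/4,1$ and $m\neq2n$. For example, $f=\F\,TB$ has $\alpha=6/7$ and
\begin{equation}
ds^2=-dt^2+\left(\beta\,t^{-3}+\mu\,t^{16/7}\right)^2dr^2+t^{12/7}\,dx^Idx^I,\qquad
\psi'=\frac{81}{14}\,\beta\,t^{-4}+\frac12\,\mu\,t^{9/7}.
\end{equation}

\bigskip

\textit{From FLRW to Szekeres: solutions without symmetry}.- In a degenerate model the plane symmetry can also be removed. Take a spatially flat FLRW dust solution with the diagonal Cartesian tetrad. Denote its scale factor by $a(t)$, its density by $\rho_0$ and its scalars by $T_0=6H^2$ and $R_0$, where now $H=\dot a/a$. Assume $H(2AH+\dot\vp)\ne0$. We keep the functions $C(t)$, $A(t)$, $\vp(t)$, $V(t)$ of this background and consider a metric of Szekeres form \cite{Szekeres},
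\begin{equation}\label{szek}
ds^2=-dt^2+X^2dr^2+a^2dx^Idx^I,\qquad X=a\Delta,\qquad \Delta=\mu(r)+b_I(r)\,x^I+\nu(r)\,\delta(t).
\end{equation}
Because $\Delta$ is linear in $x^I$, the slices of constant $t$ are flat. Because $\partial_I(\dot X-HX)=0$, the components $G_{0i}$ vanish. The Einstein tensor is diagonal in the coframe $\vartheta=(dt,\,Xdr,\,a\,dx^I)$, with $G_{22}=G_{33}$ and
\begin{equation}\label{szcurv}
G_{00}=3H^2+2H\frac{\dot\Delta}{\Delta},\qquad G_{11}=-2\dot H-3H^2,\qquad R=R_0+\frac{2\ddot\Delta+8H\dot\Delta}{\Delta}.
\end{equation}
The nonzero connection forms of $\vartheta$ are $\Gamma^1{}_0=\dot X\,dr$, $\Gamma^I{}_0=\dot a\,dx^I$ and $\Gamma^1{}_I=b_I\,dr$, together with those fixed by antisymmetry.

We take the tetrad $e^A=L^A{}_B\,\vartheta^B$, where the Lorentz matrix $L(t,r)$ solves the linear equation
\begin{equation}\label{Leq}
L'=L\,\mathfrak b,\qquad L(t,r_0)=1,\qquad
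\mathfrak b^0{}_1=\mathfrak b^1{}_0=-\gamma(t,r),\qquad \mathfrak b^1{}_I=-\mathfrak b^I{}_1=b_I(r).
\end{equation}
The other entries of $\mathfrak b$ vanish, and $\gamma$ will be fixed below. In the coframe $\vartheta$ the contorsion is $\Gamma-L^{-1}dL$. For spatial indices $i,j,k$ this gives
\begin{equation}
\omega_{ijk}=0,\qquad \omega_{ij0}=\K_{ij}=\mathrm{diag}\Big(\frac{\dot X+\gamma}{X},\,H,\,H\Big),\qquad v_0=-\K,\qquad v_j=\omega_{00j},
\end{equation}
where $\K=\K_{ii}$. The remaining components $\omega_{0\mu\nu}$ involve $\dot L$, but they drop out of everything we need. In $T$ the two terms in $\omega_{00j}\omega_{00j}$ cancel, and $\omega_{0ij}\K_{ij}=0$ by symmetry. Also $\Sigma_{0j0}=\omega_{0j0}+v_j=0$. Therefore
\begin{equation}\label{szT}
T=\K^2-\K_{ij}\K_{ij}=T_0+4H\,\frac{\dot\Delta+\gamma/a}{\Delta},\qquad
\Sigma_{ij\lambda}\nabla^\lambda C=-\dot C\,(\K_{ij}-\K\delta_{ij}),
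\end{equation}
and the other components of $\Sigma_{\mu\nu\lambda}\nabla^\lambda C$ vanish.

The background satisfies Eq.~(\ref{ruling}). By Eqs.~(\ref{szcurv}) and (\ref{szT}), the new tetrad satisfies it with the same $C(t)$ if
\begin{equation}\label{gamma}
\gamma=-a\,\nu\left[\dot\delta+\frac{\vp_C}{2H}\big(\ddot\delta+4H\dot\delta\big)\right].
\end{equation}
The right side is independent of $x^I$, as Eq.~(\ref{Leq}) requires. This is the step that uses degeneracy.

The tensor $\E_{\mu\nu}$ is now diagonal, with $\E_{22}=\E_{33}$. The components $\E_{11}$ and $\E_{00}$ give Eqs.~(\ref{caseb}) with $Y=a$. The first of these holds by the background equations. The second is $8\pi\rho=8\pi\rho_0+(2AH+\dot\vp)\dot\Delta/\Delta$, and it is solved by
\begin{equation}\label{delta}
\delta=\exp\left(-\int\frac{8\pi\rho_0\,dt}{2AH+\dot\vp}\right),\qquad \rho=\rho_0\,\frac{\mu+b_Ix^I}{\Delta}.
\end{equation}
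The product $\rho Xa^2$ is independent of $t$, so the dust is conserved. The time component of Eq.~(\ref{bianchi}) then gives $2H\E_{22}=0$, and all the field equations hold.

To determine the isometries, suppose that
\begin{equation}\label{generic}
\dot H\rho_0\,\nu\neq0,\qquad \big(|b|/\nu\big)'\neq0,\qquad b_2b_3'-b_3b_2'\neq0 .
\end{equation}
For small $\nu/\Delta$, $u$ spans a simple eigenspace of $G^\mu{}_\nu$, because $G_{00}+G_{ii}\to-2\dot H$ for each $i$ as $\nu/\Delta\to0$. A Killing vector $\xi$ therefore preserves $u$. It also preserves the eigenvalues $H$ (double) and $H+\nu\dot\delta/\Delta$ (simple) of the expansion tensor, and the simple eigendirection $s$. Hence $\xi(t)=0$ and $\xi(\Delta/\nu)=0$.

The part of the gradient of $\Delta/\nu$ orthogonal to $u$ and $s$ has norm $|b|/(a|\nu|)$. This is invariant too, so $\xi(r)=0$ and $\xi=\xi^I\partial_I$. Commutation with $u$ and $s$ makes $\xi^I$ independent of $t$ and $r$. Finally $\xi(\Delta)=0$ gives $b_I\xi^I=0$, hence also $b_I'\xi^I=0$, and so $\xi=0$.

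\medskip
\noindent\textbf{Result 4.} \textit{In a degenerate model, take any flat FLRW dust solution with $H(2AH+\dot\vp)\neq0$ and arbitrary functions $\mu,\nu,b_2,b_3$ of $r$. Equations (\ref{szek}), (\ref{Leq}), (\ref{gamma}) and (\ref{delta}) give an exact dust solution wherever $\Delta>0$ and $(T,B)$ lies in the domain of $f$. Under the conditions (\ref{generic}), and for small $\nu/\Delta$, the metric has no Killing vector. If $2\dot H+3H^2$ is not constant, it is not a GR dust metric.}
\medskip

The last statement follows from the value of $G_{11}$. It applies whenever the background expansion differs from that of dust with a cosmological constant. In $f(T)$ gravity $8\pi\rho_0=-2\partial_t(AH)$, so that $\delta\propto f_TH$. The torsion scalar then equals $6H^2$ everywhere, although the density is inhomogeneous.

\bigskip

\textit{Conclusions}.- We have shown that non-static inhomogeneous dust solutions with metrics different from those of GR exist in every $f(T,B)$ theory with $f_T\neq0$ other than $f(R)$ gravity. For degenerate models we obtained in addition \textit{(i)} LTB solutions with arbitrary curvature and a cosmological constant, which contain that of \cite{NAES}, \textit{(ii)} the general plane solution for the boosted tetrad, and \textit{(iii)} exact deformations of flat FLRW models with no Killing vectors. The arbitrary function $C(Y)$ in \textit{(ii)} enters the metric. It can be changed after a given time without changing the earlier solution, so the non-unique evolution found in \cite{IGO} extends to inhomogeneous dust in all degenerate models.

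The spherical solutions found here still have the metrics of GR. For spheres the boost also enters the $(t,r)$ field equations, through the term $\cos\chi\,S$ in Eq.~(\ref{vw}), so the plane construction does not carry over. We have not obtained exact spherical dust solutions with non-constant $f_T+f_B$, and we have not studied the stability of any of the solutions.

\begin{thebibliography}{99}
\bibitem{tension} E.~Di Valentino \textit{et al.}, Class. Quantum Grav. \textbf{38}, 153001 (2021).
\bibitem{review} S.~Bahamonde \textit{et al.}, Rep. Prog. Phys. \textbf{86}, 026901 (2023), arXiv:2106.13793.
\bibitem{BBW} S.~Bahamonde, C.~G.~B\"ohmer and M.~Wright, Phys. Rev. D \textbf{92}, 104042 (2015), arXiv:1508.05120.
\bibitem{PL} A.~Paliathanasis and G.~Leon, Math. Meth. Appl. Sci. \textbf{46}, 3905 (2023), arXiv:2201.12189.
\bibitem{LP} G.~Leon and A.~Paliathanasis, \textit{Anisotropic spacetimes in $f(T,B)$ theory III: LRS Bianchi III Universe}, arXiv:2207.08571.
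\bibitem{PK} J.~Pleba\'nski and A.~Krasi\'nski, \textit{An Introduction to General Relativity and Cosmology} (Cambridge University Press, 2006).
\bibitem{ELS} D.~Eardley, E.~Liang and R.~Sachs, J. Math. Phys. \textbf{13}, 99 (1972).
\bibitem{Szekeres} P.~Szekeres, Commun. Math. Phys. \textbf{41}, 55 (1975).
\bibitem{Rodrigues} M.~E.~Rodrigues \textit{et al.}, \textit{Inhomogeneous Universe in $f(T)$ Theory}, arXiv:1205.0565.
\bibitem{Awad} A.~Awad, A.~Golovnev, M.-J.~Guzm\'an and W.~El Hanafy, \textit{Revisiting diagonal tetrads: New Black Hole solutions in $f(T)$ gravity}, arXiv:2207.00059.
\bibitem{NAES} S.~N\'ajera, A.~Aguilar, C.~Escamilla-Rivera and R.~A.~Sussman, \textit{The first non-static inhomogeneous exact solution in $f(T,B)$ gravity}, arXiv:2106.02247.
\bibitem{NARES} S.~N\'ajera, A.~Aguilar, G.~A.~Rave-Franco, C.~Escamilla-Rivera and R.~A.~Sussman, \textit{Inhomogeneous solutions in $f(T,B)$ gravity}, arXiv:2201.06177.
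\bibitem{FF} R.~Ferraro and F.~Fiorini, Phys. Rev. D \textbf{84}, 083518 (2011), arXiv:1109.4209.
\bibitem{TB} N.~Tamanini and C.~G.~B\"ohmer, Phys. Rev. D \textbf{86}, 044009 (2012), arXiv:1204.4593.
\bibitem{IGO} K.~Izumi, J.-A.~Gu and Y.~C.~Ong, Phys. Rev. D \textbf{89}, 084025 (2014), arXiv:1309.6461.
\bibitem{Wright} M.~Wright, Phys. Rev. D \textbf{93}, 103002 (2016), arXiv:1602.05764.
\bibitem{GG} A.~Golovnev and M.-J.~Guzm\'an, Phys. Lett. B \textbf{810}, 135806 (2020).
\bibitem{HJKP} M.~Hohmann, L.~J\"arv, M.~Kr\v{s}\v{s}\'ak and C.~Pfeifer, Phys. Rev. D \textbf{100}, 084002 (2019), arXiv:1901.05472.
\bibitem{GKV} D.~Grumiller, W.~Kummer and D.~V.~Vassilevich, Phys. Rep. \textbf{369}, 327 (2002).
\end{thebibliography}

\end{document}
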